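# Simple closed geodesics on hyperbolic tetrahedra: a sublinear error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which tetrahedra in hyperbolic space carry infinitely many simple closed geodesics. On each of them, the number of length at most $L$ is $cL^2+O\big(L(\log\log L/\log L)^{1/3}\big)$. For a dense set of regular tetrahedra the error is not $o(L/\log L)$, while outside a set of Hausdorff dimension zero it is much smaller. The method also improves the error terms for once-punctured tori and for Markov triples.

## 1. Introduction

Let $T$ be a compact tetrahedron in $\mathbb H^3$, and let $\theta_1,\dots,\theta_4\in(0,2\pi)$ be the sums of the face angles at its vertices. Let $N_T(L)$ count the unoriented simple closed geodesics of length at most $L$ on its surface. Write $T_\alpha$ for the regular tetrahedron with face angle $\alpha\in(0,\pi/3)$.

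Identify the surface topologically with $(\mathbb R^2/2\mathbb Z^2)/\pm1$, with vertices at the integer points and edges in the directions $e_1,e_2,e_1-e_2$. Isotopy classes of simple closed curves with two vertices on each side correspond to *slopes*, that is, primitive vectors $\pm v\in\mathbb Z^2$. The partition of the vertices corresponds to $v\bmod 2$. For $p,q\ge0$, the slope $(p,q)$ has type $(p,q)$ in the sense of [BS].

### Previous results

Borisenko and Sukhorebska [BS] classified the simple closed geodesics on $T_\alpha$ and stated that
$$N_{T_\alpha}(L)=c(\alpha)L^2+O(L\log L).$$
Borisenko [B] showed that all types occur on any tetrahedron with face angles at most $\pi/4$. Tan, Wong and Zhang [TWZ] proved a realization theorem for cone surfaces with all cone angles at most $\pi$, and noted that this bound is essential.

McShane and Rivin [MR1, MR2] obtained the error $O(L\log L)$ on every hyperbolic once-punctured torus. For the modular torus, the problem amounts to estimating the number $\mathcal M(x)$ of Markov triples $a\le b\le c\le x$. Zagier [Z] had proved
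$$\mathcal M(x)=C_Z(\log 3x)^2+O\big(\log x(\log\log x)^2\big),\qquad C_Z=0.180717\ldots$$
Risager [Ri] recently improved the error in this case to $o(\log x)$. I know of no earlier $o(L)$ bound for compact hyperbolic tetrahedra or for all punctured tori.

### New results

**Theorem 1.** $T$ has infinitely many simple closed geodesics if and only if all $\theta_i\le\pi$ and at most two of them equal $\pi$. In that case they correspond bijectively to the slopes that do not have two vertices of angle $\pi$ on one side. If some $\theta_i>\pi$, the length $\ell$ of every simple closed geodesic satisfies $\cosh(\ell/2)<1/|\cos(\theta_i/2)|$.

The existence part follows from [TWZ]; we add the converse. For the main result, put
$$H(y)=\sum_{n\le y}\frac{\varphi(n)}n-\frac{6y}{\pi^2},\qquad W(X)=\sup_{0\le y\le X}|H(y)|.$$

**Theorem 2.** If $T$ has infinitely many simple closed geodesics, there is $c_T>0$ such that
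$$N_T(L)-c_TL^2\ \ll_T\ \frac{L\,W(L^2)}{\log L}\ \ll\ L\Big(\frac{\log\log L}{\log L}\Big)^{1/3}.$$
The same holds on every complete finite-area hyperbolic once-punctured torus.

On $T_\alpha$, the geodesic of slope $v$ has length $\ell_v=4\operatorname{arcosh}(t_v/2)$. Here $t_{e_1}=t_{e_2}=t_{e_1-e_2}=1+2\cos\alpha$, and $t_{u+v}+t_{u-v}=t_ut_v$ for every basis $u,v$ of $\mathbb Z^2$. The constant is
$$c(\alpha)=\frac9{\pi^2}\Big(\frac1{\ell_{e_1}^2}+\sum_{\{u,v\}}\frac{\ell_u+\ell_v-\ell_{u+v}}{\ell_u\ell_v\ell_{u+v}}\Big),\tag{1}$$
summed over the unordered bases with nonnegative entries.

**Theorem 3.** Let $\Delta_\alpha(L)=N_{T_\alpha}(L)-c(\alpha)L^2$. Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta$.

**(a)** For a dense set of $\alpha$, $\Delta_\alpha(L)\ne o(L/\log L)$. For a comeagre set of $\alpha$, $\Delta_\alpha(L)\ne o\big(L/(\log L\log\log L)\big)$.

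**(b)** For each $\alpha$ outside a set of Hausdorff dimension zero, there is $c>0$ with
$$\Delta_\alpha(L)\ll L\exp\big(-c(\log L)^{3/5}(\log\log L)^{-1/5}\big).$$
If $\Theta<1$, then for these $\alpha$ we also have $\Delta_\alpha(L)\ll L^{1-c}$.

**(c)** For almost every $\alpha$ and every $\varepsilon>0$,
$$\Delta_\alpha(L)\ll L^{1/(2-\Theta)+\varepsilon},\qquad \Big(\frac1X\int_X^{2X}\Delta_\alpha(L)^2\,dL\Big)^{1/2}\ll X^{\Theta+\varepsilon}.$$

The preprint [O] asserts $\Theta\le7/8$, and L. Alpöge announced a proof of the Riemann hypothesis in November 2026. We use neither. The first would give the pointwise exponent $8/9$ in (c). The second would give $2/3$ pointwise and $1/2$ in mean square.

**Theorem 4.**
$$\mathcal M(x)=C_Z(\log3x)^2+O\Big(\log x\,\frac{(\log\log\log x)^{1/3}}{(\log\log x)^{5/6}}\Big).$$

By Theorem 3(a), Theorem 2 is sharp up to the factor $W(L^2)$, the error in the classical totient problem. We do not remove that factor.

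Two statements in the literature need comment.

* The constant displayed in [BS] comes from a one-sided length estimate and is not the true one. In the March 2019 version its limit as $\alpha\to0$ is $0.0708\ldots$, whereas (1) tends to $3C_Z/8=0.0677\ldots$
* Theorem 4.2 of [MR2] asserts an error of order at least $L$ for a dense set of tori. Read literally, this is incompatible with Theorem 2. Its sketched proof deduces a linear error from an infinitely flat boundary point with rational normal, but the nearly flat piece has length only $O(L/\log L)$, by (P3) below. Their rational-normal idea underlies Theorem 3(a).

### Conventions and arithmetic inputs

Constants may depend on the surface, and $c,C>0$ may change from line to line. We write $|\cdot|$ for the $\ell^1$ norm of vectors and of linear forms. Put $M(x)=\sum_{n\le x}\mu(n)$. We use:

* **Walfisz [W]:** $M(x)\ll x\exp(-c(\log x)^{3/5}(\log\log x)^{-1/5})$.
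* **Ramachandra [Ra]:** $M(x+h)-M(x)\ll_j h(\log x)^{-j}$ for every $j$ and $x^{2/3}\le h\le x$.
* **Liu [L]:** $\sum_{n\le x}\varphi(n)=3x^2/\pi^2+O\big(x(\log x)^{2/3}(\log\log x)^{1/3}\big)$.

## 2. Trace systems and their norms

The length norm, and the exponential near-equality in its triangle inequality, are ideas of McShane and Rivin. We give an algebraic version that allows cone points.

A *trace system* is an even function $v\mapsto x_v>2$ on primitive vectors with the following property. There are constants $J>0$ and $K_v\ge0$, the latter depending only on $v\bmod2$, such that for every basis $u,v$ the numbers $x_{u+v}$ and $x_{u-v}$ are the two roots $z$ of
$$x_u^2+x_v^2+z^2-x_ux_vz-4+K_ux_u+K_vx_v+K_{u+v}z+J=0.\tag{2}$$
Define $\|v\|>0$ by $x_v=2\cosh\|v\|$, and put $\delta(u,v)=\|u\|+\|v\|-\|u+v\|$.

A *Farey pair* is a basis $u,v$ lying in one closed quadrant. Its *height* is $h=|u|+|v|$. All Farey pairs arise from the four quadrants by repeatedly splitting $(u,v)$ into $(u,u+v)$ and $(u+v,v)$. There are $O(h)$ pairs of height $h$.

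Let $\mathcal F_Q$ consist of the pairs with $|u|,|v|\le Q<h$. Their $O(Q^2)$ cones tile the plane, and each has angle $\ll1/(|u||v|)\ll1/Q$. Let $\xi_{u,v}$ be the linear form with values $\|u\|,\|v\|$ at $u,v$.

**Lemma 1.** The function $\|\cdot\|$ extends to a norm on $\mathbb R^2$. For Farey pairs,
$$e^{-Ch}\ll\delta(u,v)\ll e^{-ch}.\tag{3}$$

*Proof.* Let $u,v$ be any basis. Put $z=x_{u+v}$ and $z_\pm=2\cosh(\|u\|\pm\|v\|)$. Equation (2) reads
$$(z_+-z)(z-z_-)=K_ux_u+K_vx_v+K_{u+v}z+J.\tag{4}$$
Hence $z_-<z<z_+$, so $\delta(u,v)>0$.

Put $x=x_v$, $\lambda=e^{\|v\|}$, $y_n=x_{u+nv}$ and $K_n=K_{u+nv}$. Then $y_{n+1}+y_{n-1}=xy_n-K_{n+1}$, and $K_n$ has period two. Therefore
$$y_n=A\lambda^n+A'\lambda^{-n}+p_n,\qquad p_n=\frac{2K_n+xK_{n+1}}{x^2-4}\ge0 .$$
Substituting $y_0,y_1$ in (2) gives
$$AA'(x^2-4)=x^2-4+K_vx+J+\tfrac12(K_0p_0+K_1p_1).$$
Since all $y_n$ are positive, we conclude that $A,A'>0$ and
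$$AA'>1,\qquad \|u+nv\|-n\|v\|\downarrow\log A,\qquad \|u-nv\|-n\|v\|\downarrow\log A'\tag{5}$$
as $n\to+\infty$. Both sequences decrease on all of $\mathbb Z$, because $\delta>0$. In particular $\|u\|+\|mv-u\|>m\|v\|$ for every integer $m$.

Let $f_Q$ equal $\xi_{u,v}$ on each cone of $\mathcal F_Q$. Three consecutive generators have the form $u,\ v,\ mv-u$. The last inequality says that $f_Q$ is convex across the ray through $v$, so $f_Q$ is a norm. As $Q\to\infty$, these norms decrease to a seminorm extending $\|\cdot\|$. A degenerate seminorm is the absolute value of a linear form, which would make one of $\delta(e_1,\pm e_2)$ vanish. So the limit is a norm.

By (4), $z_+\delta\ge z_+-z\ge J/z_+$. This gives the lower bound in (3).

For the upper bound, let $h$ be large and $\|u\|\ge\|v\|$. The angle between $u$ and $v$ is small, so a supporting form of the norm at $u$ is positive on $v$. Thus $\|u+v\|\ge\|u\|$, and $z\ge x_u\ge z_-\cosh\|v\|$. Hence $z-z_-\gg z$, while the right side of (4) is $O(z)$. It follows that $2\delta\sinh\|u+v\|\le z_+-z\ll1$. ∎

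Let $B$ be the unit ball and $|B|$ its area. Let $\Xi$ be the set of forms $\xi_{u,v}$ of all Farey pairs. For a nonzero linear form $k$, put
$$D_k(\eta)=\operatorname{diam}\{w\in B:\ k(w)\ge(1-\eta)\max\nolimits_Bk\}.$$

**Lemma 2.** Let $(u,v)$ be a Farey pair of height $h$. For every vector $w$ and every Farey pair $(u',v')$ in its cone,
$$0\le\xi_{u,v}(w)-\|w\|\ll e^{-ch}|w|,\qquad|\xi_{u',v'}-\xi_{u,v}|\ll e^{-ch}.\tag{6}$$
Moreover:

* **(P1)** For each $Q$, the plane is tiled by $O(Q^2)$ cones, each generated by two lattice vectors of size $O(Q)$. On each cone $\|w\|=\xi(w)+O(e^{-cQ}|w|)$ for some $\xi\in\Xi$.
* **(P2)** The forms in $\Xi$ have size $\asymp1$. For each $Q$, the set $\Xi$ is covered by $O(Q^2)$ discs of radius $O(e^{-cQ})$.
* **(P3)** $D_k(\eta)\ll1/\log(1/\eta)$ for small $\eta$, uniformly in $k$.

*Proof.* On the segment $[u,v]$, the function $\xi_{u,v}-\|\cdot\|$ is concave, vanishes at the ends, and equals $\delta/2$ at the midpoint. So it lies in $[0,\delta]$, which gives the first estimate. Splitting a pair of height $h$ changes its form by $O(h\delta)$, and heights strictly increase under splitting. Summing (3) gives the second estimate. Properties (P1) and (P2) follow by using $\mathcal F_Q$.

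For (P3), radial projection moves each point of the cap by $O(\eta)$ onto the arc $\Gamma$ where the cap meets $\partial B$. Suppose $\Gamma$ contains $u/\|u\|$ and $v/\|v\|$ for some $(u,v)\in\mathcal F_Q$. Applying $k$ to $u+v$ gives $\delta(u,v)\ll\eta Q$. For $Q=\lfloor c\log(1/\eta)\rfloor$ with $c$ small, this contradicts (3). So $\Gamma$ lies in two adjacent cones of $\mathcal F_Q$. ∎

## 3. The geometry

We use Theorem 4.1 and Addendum 4.2 of [TWZ]. On a compact hyperbolic cone surface with all angles at most $\pi$, every essential nonperipheral simple closed curve is homotopic, off the cone points, to a unique simple closed geodesic. The only exception is a curve bounding a disc whose cone points are exactly two points of angle $\pi$. It is represented instead by a doubled geodesic arc joining them.

### Proof of Theorem 1

Geodesics avoid the vertices. By Gauss–Bonnet, a disc with geodesic boundary containing $n$ vertices has area $2\pi(n-1)$ minus the sum of their angles. So every simple closed geodesic has two vertices on each side. Two distinct geodesics of the same slope would bound a vertex-free annulus or bigon, which Gauss–Bonnet also excludes.

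When all $\theta_i\le\pi$, the theorem now follows from [TWZ]. Note that if three angles equal $\pi$, every slope is exceptional.

Suppose $\theta_1>\pi$. Let a geodesic $\gamma$ of length $\ell$ bound a disc containing the vertices $P_1,P_2$. In this disc take shortest arcs $a_i$ from $P_i$ to $\gamma$, and a shortest arc $b$ from $P_1$ to $P_2$. By minimality these are geodesic arcs whose interiors are disjoint and avoid the vertices and $\gamma$. Also $a_i\perp\gamma$.

The arcs cut the disc into two quadrilaterals, each with two right angles on $\gamma$ and with other sides $a_1,b,a_2$. Develop them into $\mathbb H^2$. The three side lengths determine the base and the remaining angles, since those angles lie in $(0,2\pi)$. So both quadrilaterals have base $\ell/2$ and angles $\theta_1/2,\theta_2/2$. The cosine rule for such a quadrilateral is
$$\cos\tfrac{\theta_2}2=-\cos\tfrac{\theta_1}2\cosh\tfrac\ell2+\sin\tfrac{\theta_1}2\sinh\tfrac\ell2\sinh(\operatorname{length}a_1).$$
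The last term is positive, which gives the stated bound on $\ell$.

The surface is bi-Lipschitz to the flat model, so a curve of slope $v$ has length $\gg|v|$. Hence only finitely many slopes occur. ∎

### Lengths form a trace system

Assume all $\theta_i\le\pi$. Let $\ell_v$ be the length of the geodesic, or doubled arc, of slope $v$.

**Lemma 3.** The numbers $x_v=2\cosh(\ell_v/2)$ form a trace system.

*Proof.* Given a basis $u,v$, choose positively oriented loops $g_1,\dots,g_4$ around the vertices, suitably numbered, with $g_1g_2g_3g_4=1$. We may arrange that $g_1g_2$ and $g_2g_3$ have slopes $u$ and $v$. Then $g_1g_3$ and $g_2g_4$ have the slopes $u\pm v$.

The holonomy of $g_i$ is a rotation through $\theta_i$, and all four have the same sense. Lift it along the path of rotations to $R_i\in SL_2(\mathbb R)$, of trace $s_i=2\cos(\theta_i/2)\ge0$. If two centres are at distance $d$, then
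$$\operatorname{tr}R_iR_j=2\cos\tfrac{\theta_i}2\cos\tfrac{\theta_j}2-2\sin\tfrac{\theta_i}2\sin\tfrac{\theta_j}2\cosh d<2 .$$
A product representing the slope $w$ is a translation of length $\ell_w$, so its trace is $-x_w$. In particular $\operatorname{tr}R_1R_2=\operatorname{tr}R_3R_4\neq0$, which forces $R_1R_2R_3R_4=+I$.

Put $X=\operatorname{tr}R_1R_2$ and $Y=\operatorname{tr}R_2R_3$. Fricke's relation [G, §5] says that $\operatorname{tr}R_1R_3$ and $\operatorname{tr}R_2R_4$ are the two roots $Z$ of
$$X^2+Y^2+Z^2+XYZ=(s_1s_2+s_3s_4)X+(s_2s_3+s_1s_4)Y+(s_1s_3+s_2s_4)Z+4-J,$$
where $J=\sum s_i^2+\prod s_i$. Changing the signs of $X,Y,Z$ gives (2). Finally $J>0$, because Gauss–Bonnet gives $\sum\theta_i<4\pi$. ∎

On a once-punctured torus, Fricke's commutator relation says that $2\cosh(\ell_v/2)$ is a trace system with $K_v=0$ and $J=4$; see [MR2].

### The symmetric systems

For $t>2$, define $t_v$ by $t_{e_1}=t_{e_2}=t_{e_1-e_2}=t$ and $t_{u+v}+t_{u-v}=t_ut_v$. Moving outward in the Farey tessellation, each new value exceeds its two parents, by induction. The recursion preserves (2) with $K_v=0$ and $J=(t-2)^2(t+1)$, so this is a trace system.

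It is invariant under the group of order 12 preserving $\{\pm e_1,\pm e_2,\pm(e_1-e_2)\}$. A fundamental domain is the cone $\mathcal C_0$ spanned by $e_1$ and $e_1+e_2$.

Take $t=1+2\cos\alpha$, so that $J=s^2$ with $s=2\cos(3\alpha/2)$. The numbers $x_v=t_v^2-2$ then satisfy
$$x_{u+v}+x_{u-v}=x_ux_v-2s^2.$$
By Lemma 3, so do the numbers $2\cosh(\ell_v/2)$ on $T_\alpha$. The initial values also agree: the geodesic through four edge midpoints consists of four segments of length $\operatorname{arcosh}(\frac12+\cos\alpha)$. Hence **on $T_\alpha$ we have $\ell_v=4\|v\|$, in the norm of the symmetric system with $t=1+2\cos\alpha$.**

## 4. Counting primitive lattice points

The first step is to show that $H$ is very small on average over short intervals.

**Lemma 4.** For every $j\ge1$, every $X\ge2$ and every interval $I\subset[0,X]$,
$$\int_IH(y)\,dy\ll_j|I|(\log X)^{-j}+X^{4/5}.$$

*Proof.* We have $H(y)=-\sum_{d\ge1}\mu(d)\{y/d\}/d$. Put $D=X^{4/5}$.

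For $d\le D$, write $\{y/d\}=(\{y/d\}-\frac12)+\frac12$. The first parts contribute $O(D)$ to the integral, by periodicity. The constant parts contribute $O(|I|(\log X)^{-j})$, by the prime number theorem.

Now consider a block $Y<d\le2Y$ with $Y\ge D$. By Ramachandra's theorem, the sum of $\mu$ over any subinterval of length $h$ is $\ll h(\log Y)^{-j-1}+Y^{2/3}$. The block splits into $O(1+X/Y)$ intervals on which $\lfloor y/d\rfloor$ is constant. On each, $\{y/d\}/d$ is decreasing and at most $1/Y$. By partial summation the block contributes
$$\ll(\log Y)^{-j-1}+(1+X/Y)Y^{-1/3}$$
to $H(y)$. The sum over $Y=2^iD$ is $O((\log X)^{-j})$. ∎

Partial summation gives $\sum_{n\le y}\varphi(n)=3y^2/\pi^2+yH(y)-\int_0^yH$. So Liu's theorem and Lemma 4 imply
$$W(X)\ll(\log X)^{2/3}(\log\log X)^{1/3}.\tag{7}$$

Let $P(L)$ count the primitive vectors of norm at most $L$, and put $\Delta(L)=P(L)-6|B|L^2/\pi^2$.

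**Proposition 5.** Suppose a norm satisfies (P1) and (P2). There is a set $\mathcal K$ of primitive integer linear forms, with $\sum_{k\in\mathcal K}|k|^{-1/2}<\infty$, such that for large $L$
$$\Delta(L)\ll L\,W(L^2)\sum_{k\in\mathcal K}\frac{D_k(CL^{-1/10})}{|k|}+\frac L{(\log L)^7}.\tag{8}$$

*Proof.* We cut $LB$ into sectors, and slice each sector by lattice lines nearly parallel to its outer boundary.

*Step 1: the slicing directions are sparse.* Fix a large constant $C_0$. Let $\mathcal K$ consist of the primitive integer forms $k$ making an angle at most $C_0|k|^{-2}$ with some $\xi\in\Xi$.

Primitive forms with $R\le|k|<2R$ have directions separated by $\gg R^{-2}$. By (P2), the directions of those in $\mathcal K$ lie in $O(\log^22R)$ arcs of length $O(R^{-2})$. So there are $O(\log^22R)$ of them, and $\sum_{\mathcal K}|k|^{-1/2}$ converges.

Put $Q=\lfloor\log L\rfloor$ and $U=Q^{10}$. Fix a cone from (P1), with generators $u,v$ and form $\xi$. Let $S$ be its intersection with $LB$. Dirichlet's approximation theorem gives a primitive integer form $k$ and a real $r>0$ with
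$$k=r\xi+O(1/U),\qquad r\asymp|k|\ll U.$$
Then $k\in\mathcal K$, and on the cone
$$k(w)=\big(r+O(1/U)\big)\|w\|.\tag{9}$$
Put $y_\pm=(r\pm C/U)L$. For $n\le y_-$, the line $k=n$ meets $S$ and the whole cone in the same segment. For $n>y_+$, it misses $S$.

*Step 2: counting on lines.* Give weight $\frac12$ to points on the two bounding rays. Let $P_S$ be the weighted number of primitive points in $S$, so that $P(L)=\sum_SP_S$.

Choose an integer form $x$ such that $(x,k)$ are unimodular coordinates. Let $l(n)$ be the $x$-length of $S\cap\{k=n\}$. We claim that
$$P_S=\sum_{n\ge1}\frac{\varphi(n)}n\,l(n)+O(LQ^{-9}).\tag{10}$$

A lattice point on the line $k=n$ is primitive exactly when $\gcd(x,n)=1$. So the line contributes $l(n)\varphi(n)/n+O(\tau(n))$, where $\tau$ is the divisor function. For $y_-<n\le y_+$, these errors total
$$\ll(y_+-y_-)Q+\sqrt{y_+}\ll LQ^{-9}.$$

For $n\le y_-$, order $u,v$ so that the segment is $nx(u)/k(u)\le x\le nx(v)/k(v)$. Its weighted number of lattice points is exactly $l(n)+g(n)$, where
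$$g(n)=\Big(\!\Big(\frac{nx(u)}{k(u)}\Big)\!\Big)-\Big(\!\Big(\frac{nx(v)}{k(v)}\Big)\!\Big).$$
Here $((y))=\{y\}-\frac12$ off the integers and $((y))=0$ on them. Each of the two terms is odd and periodic in $n$, with period $O(UQ)$. So $|g|\le1$, and the partial sums of $g$ are $O(UQ)$.

In this range $l(n)$ is proportional to $n$. By Möbius inversion, the weighted primitive count on the line is $l(n)\varphi(n)/n+(\mu*g)(n)$. The hyperbola method and Walfisz's bound give
$$\sum_{n\le y_-}(\mu*g)(n)\ll\sum_{m\le\sqrt{y_-}}|M(y_-/m)|+UQ\sqrt{y_-}\ll LQ^{-9}.$$
This proves (10).

*Step 3: a boundary integral.* Let $\kappa$ be the Euclidean norm of $k$. Choose orthonormal coordinates $(s,z)$ with $k=\kappa z$. Write $S=\{f_-(s)\le z\le f_+(s)\}$, with $f_-$ convex and $f_+$ concave. Along the lines, $|dx|=|ds|/\kappa$. Interchanging sum and integral gives
$$\sum_n\frac{\varphi(n)}nl(n)=\frac6{\pi^2}|S|+\frac1\kappa\int\big[H(\kappa f_+(s))-H(\kappa f_-(s))\big]\,ds.\tag{11}$$

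Put $\eta=L^{-1/10}$, and let $f$ be either $f_+$ or $f_-$. Up to a null set, $\{|f'|\ge\eta\}$ consists of at most two intervals on which $f$ is monotone. On each, the substitution $y=\kappa f(s)$ turns the integral into $\int H(y)\rho(y)\,dy$, where $\rho$ is monotone, $0\le\rho\le1/\eta$ and $\int\rho\ll L$.

Apply Lemma 4 to the intervals $\{\rho>a\}$ and integrate over $0<a<1/\eta$. This gives
$$\int H\rho\ll LQ^{-9}+(LU)^{4/5}/\eta\ll LQ^{-9}.$$

It remains to treat the boundary points where $|f'|<\eta$. By (9), the radial sides of $S$ are vertical or have slope bounded away from zero. So these points lie on $L\,\partial B$.

Group together all sectors that use the same $k$. Their remaining boundary pieces do not overlap. By convexity, a point of $\partial B$ with slope smaller than $\eta$ in absolute value lies in one of the two caps of depth $O(\eta)$ for $\pm k$. So the pieces have total $s$-length $\ll LD_k(C\eta)$. Their total contribution to (11) is
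$$\ll W(L^2)\,L\,D_k(C\eta)/|k|.$$
Sum this over $k\in\mathcal K$, and sum the other errors over the $O(Q^2)$ sectors. This gives (8). ∎

### Proof of Theorem 2

By (8) and (P3), every trace system satisfies $\Delta(L)\ll LW(L^2)/\log L$. Together with (7), this proves the estimate for punctured tori and for tetrahedra with at most one angle equal to $\pi$. In those cases the number of geodesics is $\frac12P(L/2)$.

Suppose exactly two angles equal $\pi$. Then one class $v_0\bmod2$ must be omitted. Let $P_1$ count the remaining primitive vectors, and put $\Lambda=\mathbb Zv_0+2\mathbb Z^2$. The primitive vectors of $\Lambda$ are the primitive vectors of $\mathbb Z^2$ congruent to $v_0$, together with the doubles of the others. Writing $P_\Lambda$ for their counting function, we get
$$P_1(L)-P_1(L/2)=P(L)-P_\Lambda(L).$$
Properties (P1)–(P3) also hold relative to $\Lambda$, after doubling the generators. So the right side is $3|B|L^2/\pi^2+O(LW(L^2)/\log L)$. Summing over $L,L/2,L/4,\dots$ gives $P_1(L)=4|B|L^2/\pi^2$, with an error of the same order.

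For $T_\alpha$, the constant $c(\alpha)$ is $3/\pi^2$ times the area of the unit ball of the norm $v\mapsto\ell_v$. By symmetry, this area is six times the area in the first quadrant. Exhaust that part by the inscribed polygons with vertices $v/\ell_v$. The first triangle has area $1/(2\ell_{e_1}^2)$. Splitting $(u,v)$ adds $(\ell_u+\ell_v-\ell_{u+v})/(2\ell_u\ell_v\ell_{u+v})$. This proves (1). ∎

## 5. Proof of Theorem 4

Use the symmetric system with $t=3$, in which all $t_v$ are integers. We show that for integer forms $k\neq0$,
$$D_k(\eta)\ll|k|^{1/2}\big(\log(1/\eta)\big)^{-3/2}.\tag{12}$$

Take $\Gamma$ and $Q$ as in the proof of (P3), and let $\Gamma$ subtend the angle $\omega$. We may assume $\omega\ge Q^{-2}$. Some cone $(u,v)\in\mathcal F_Q$ contains at least half of this angle. With $q=|v|\le|u|$, we have $\omega\ll1/(qQ)$.

On that part of $\Gamma$, both $k/\max_Bk$ and $\xi_{u,v}$ equal $1+O(e^{-cQ})$. Since $\omega\ge Q^{-2}$, these forms differ by $O(e^{-cQ})$, with a smaller $c$. By (6), the same holds with $\xi^*=\lim_n\xi_{u+nv,v}$ in place of $\xi_{u,v}$. In particular $k(v)>0$ once $\eta$ is small.

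Choose $u_0\in u+\mathbb Zv$ with $|u_0|\ll q$, and write $t_{u_0+nv}=A\lambda^n+A'\lambda^{-n}$ with $\lambda=e^{\|v\|}$. By (5), $\xi^*(u_0)=\log A$ and $\xi^*(v)=\log\lambda$. Therefore the number $\beta=A^{k(v)}\lambda^{-k(u_0)}$ satisfies
$$|\log\beta|\ll|k|q^2e^{-cQ}.$$

Now $\lambda$ is a quadratic unit of norm 1. The number
$$A=\frac{t_{u_0+v}-\lambda^{-1}t_{u_0}}{\lambda-\lambda^{-1}}\in\mathbb Q(\lambda)$$
has conjugate $A'$, so its norm exceeds 1 by (5). Hence $\beta\ne1$.

Both $A$ and $\lambda$ have logarithmic Weil height $O(q)$, so $\beta$ has height $O(|k|q^2)$. Liouville's inequality gives $|\log\beta|\ge e^{-C|k|q^2}$. Comparing the two bounds yields $Q\ll|k|q^2$. Thus $\omega\ll|k|^{1/2}Q^{-3/2}$, which proves (12).

Since $\sum_{\mathcal K}|k|^{-1/2}<\infty$, (7), (8) and (12) give
$$\Delta(L)\ll L(\log\log L)^{1/3}(\log L)^{-5/6}.$$
In the classical Markov tree, triples correspond bijectively to primitive $v\in\mathcal C_0$, with largest entry $t_v/3$. So $\mathcal M(x)=\frac1{12}P(\operatorname{arcosh}(3x/2))+O(1)$. As $\operatorname{arcosh}(3x/2)=\log3x+O(x^{-2})$, the theorem follows. ∎

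This also shows that $C_Z=|B|/(2\pi^2)$ at $t=3$. The norms depend continuously on $t$, and $c(\alpha)=3|B|/(16\pi^2)$. Hence $c(\alpha)\to3C_Z/8$ as $\alpha\to0$.

## 6. Proof of Theorem 3

We use the symmetric systems, for which $\Delta_\alpha(L)=\frac12\Delta(L/4)$. Write $t=\lambda+\lambda^{-1}$ with $\lambda>1$. For $u=e_2$ and $v=e_1$, the conditions $y_{-1}=y_0=t$ give the constant in (5):
$$A=\frac{\lambda^2+1}{\lambda+1}\in(1,\lambda).$$
The function $\sigma_0(t)=\log A/\log\lambda$ is real analytic, takes values in $(0,1)$, and tends to 1 as $t\to\infty$. In particular it is not constant.

### Part (a)

The set of $\alpha$ for which $\sigma_0$ is rational is dense. Fix such an $\alpha$, with $\sigma_0=b/a$ in lowest terms.

Let $N$ be a large prime, and let $n=\lceil C\log N\rceil$ with $C$ large. By (5) and (6), for $0\le q\le p/n$ we have
$$\|(p,q)\|=\frac{\log\lambda}a(ap+bq)+O(pN^{-3}).$$
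The line $ap+bq=N$ contains $\gg N/\log N$ lattice points with $0<q\le p/n$. They are all primitive, since $N$ is prime.

Put $L=4N(\log\lambda)/a$. We have found $\gg L/\log L$ geodesics with lengths in $(L-1/L,L+1/L)$. The main term changes by $O(1)$ across this interval. So $|\Delta_\alpha|\gg L/\log L$ at one of its endpoints.

For the second claim, let $G_j$ be the set of $\alpha$ for which some interval $(L-1/L,L+1/L)$ with $L>j$ contains the lengths of more than $L/(\log L\log\log L)$ geodesics. Each length is continuous in $\alpha$, so $G_j$ is open. It is dense by the above. Every $\alpha\in\bigcap_{j\ge3}G_j$ has the stated property.

### A Diophantine property of typical parameters

For Farey pairs in $\mathcal C_0$, put $\sigma_{u,v}(t)=\xi_{u,v}(e_2)/\xi_{u,v}(e_1)$.

The function $s\mapsto\xi_{u,v}(e_1+se_2)$ is a secant line of the convex function $\|e_1+se_2\|$ on $[0,1]$. So $\xi_{u,v}(e_2)\ge\log A$ and $\xi_{u,v}(e_1)\le\log\lambda$.

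The function $\|e_1+e_2+s(e_1-e_2)\|$ is even and convex. It has a corner at $0$, because by (5) the norm is not differentiable at any primitive vector. The same secant argument bounds $\xi_{u,v}(e_1-e_2)$ below by a positive number depending only on $t$. Thus, for some $\sigma_1(t)$ independent of the pair,
$$\sigma_0(t)\le\sigma_{u,v}(t)\le\sigma_1(t)<1.\tag{13}$$

**Lemma 6.** Every $t_0>2$ has an interval neighbourhood $I$ and an integer $m$ with the following property. For every Farey pair in $\mathcal C_0$ and every $0<\rho<1$, the set $\{t\in I:|\sigma'_{u,v}(t)|<\rho\}$ is covered by $m$ intervals of length $O(\rho^{1/m})$, uniformly in the pair.

*Proof.* We first extend all the forms holomorphically to one disc about $t_0$. Put $a=\|u\|$ and $b=\|v\|$. Since $t_{u+v}$ is the larger root of (2),
$$t_{u+v}=2\cosh a\cosh b+2\sinh a\sinh b\,\Big(1-\frac J{4\sinh^2a\,\sinh^2b}\Big)^{1/2}.$$
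Allow $a,b,J$ to be complex, with $J$ bounded, $\operatorname{Re}a,\operatorname{Re}b\ge c_0>0$, and $\operatorname{Re}(a+b)$ large. The right side is then $2\cosh(a+b)+O(1)$. So it equals $2\cosh(a+b-\delta)$, with $\delta$ holomorphic and $O(e^{-\operatorname{Re}(a+b)})$.

Choose $c_0$ with $\|w\|\ge3c_0|w|$ at $t_0$, and take $Q$ large. On a small disc about $t_0$, the finitely many forms belonging to $\mathcal F_Q$ are holomorphic and bounded, and satisfy $\operatorname{Re}\xi(w)\ge2c_0|w|$ on their cones.

As long as $\operatorname{Re}\xi(w)\ge c_0|w|$ holds on a cone of height $h$, splitting it changes the form holomorphically by $O(he^{-c_0h})$. The sum of these bounds over $h>Q$ is less than $c_0$. By induction the inequality persists, and all the forms are holomorphic and uniformly bounded on the disc. At $t_0$ we have $\xi_{u,v}(e_1)\ge\log A>0$. So on a smaller disc the functions $\sigma_{u,v}$ are also holomorphic and uniformly bounded.

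Next, no sequence of derivatives $\sigma'_{u,v}$ tends to zero near $t_0$. Otherwise, by Montel's theorem and a diagonal argument, a subsequence of the $\sigma_{u,v}$ would converge on $(2,\infty)$ to a real analytic function that is constant near $t_0$, hence constant. This contradicts (13), since $\sigma_0(t)\to1$.

The closure of the family $\{\sigma'_{u,v}\}$ is therefore compact and omits the zero function. For each member, choose a circle about $t_0$ on which it does not vanish. By Hurwitz's theorem and the minimum principle, all nearby members $f$ have boundedly many zeros $z_i$ inside this circle, and satisfy $|f(t)|\gg\prod|t-z_i|$ there. A finite subcover gives the lemma. ∎

Put $E(x)=\#\{w\in\mathbb Z^2\setminus\{0\}:\|w\|\le x\}-|B|x^2$.

**Lemma 7.** Let $\tau>1$. For each $t$ outside a set of Hausdorff dimension at most $2/(1+\tau)$,
$$E(x)\ll x^{1-1/\tau}(\log x)^{O(1)}\qquad(x\to\infty).$$

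*Proof.* Work in an interval $I$ from Lemma 6. Fix $s>2/(1+\tau)$ and $\nu>2m/s$. For each pair of height $h$, mark the intervals of Lemma 6 with $\rho=h^{-\nu}$. What remains of $I$ is at most $m+1$ intervals, on which $|\sigma'_{u,v}|\ge h^{-\nu}$.

For $n=(n_1,n_2)\in\mathbb Z^2\setminus\{0\}$, the inequality
$$|n_1+n_2\sigma_{u,v}(t)|<h^{-2\nu}|n|^{-\tau}$$
forces $|n_2|\gg|n|$. In the remaining part of $I$ it therefore holds on at most $m+1$ intervals, of length $O(h^{-\nu}|n|^{-1-\tau})$. Mark these too.

The $s$-th powers of the lengths of all marked intervals have a finite sum. So, outside a set of $s$-dimensional measure zero, $t$ lies in only finitely many of them. For such $t$, all pairs of sufficiently large height satisfy
$$|\xi_{u,v}(n)|\gg h^{-2\nu}|n|^{-\tau}\qquad\text{for all }n\in\mathbb Z^2\setminus\{0\}.\tag{14}$$

Take $Q=\lceil C\log x\rceil$ with $C$ large. By (6), $B\cap\mathcal C_0$ lies between the polygon defined by the forms of $\mathcal F_Q$ and its dilate by $1+x^{-2}$. By symmetry, it suffices to count lattice points in $O(Q^2)$ triangles
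$$\{iu+jv:\ i,j\ge0,\ i\|u\|+j\|v\|\le x'\},\qquad x'=x+O(1/x),$$
with half weights on the radial sides.

Put $\vartheta=\|v\|/\|u\|$ and $\psi(y)=\{y\}-\frac12$. Summing first over $i$ shows that the count equals
$$\text{area}-\sum_{0\le j\le x'/\|v\|}\psi\big(x'/\|u\|-j\vartheta\big)+O(Q).$$
Applying (14) to $n=bv-au$ gives $|b\vartheta-a|\ge\gamma b^{-\tau}$ for all integers $a$ and $b\ge1$, where $\gamma=Q^{-O(1)}\le1$.

Consider any $N$ consecutive terms of the sum. Dirichlet's theorem gives coprime $a,b$ with $1\le b\le N$ and $|b\vartheta-a|\le1/N$. Hence $b\ge(\gamma N)^{1/\tau}$. Each block of $b$ consecutive terms sums to $O(1)$, since its arguments are within $1/b$ of $b$ equally spaced points modulo 1.

Removing the complete blocks costs $O(\gamma^{-1}N^{1-1/\tau})$ and leaves fewer than $N/2$ terms. Iterating gives the required bound. Finally, let $s\downarrow2/(1+\tau)$ and cover $(2,\infty)$ by countably many intervals $I$. ∎

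Letting $\tau\to\infty$ shows that, outside a set of dimension zero, $E(x)\ll x^\beta$ for some $\beta<1$. Letting $\tau\downarrow1$ shows that, for almost every $t$, $E(x)\ll x^\varepsilon$ for every $\varepsilon>0$. The change of variable $t=1+2\cos\alpha$ preserves both kinds of exceptional set.

### Part (b)

Möbius inversion gives
$$\Delta(L)=\sum_{d\ge1}\mu(d)E(L/d).\tag{15}$$
The variation of $E$ on $[0,x]$ is $O(x^2)$. Suppose $E(x)\ll x^\beta$ with $\beta<1$, and $M(x)\ll x\,\epsilon(x)$ with $\epsilon$ decreasing.

Split (15) at $d=L/Y$. Estimate the first part trivially, and the second by partial summation on dyadic blocks. This gives
$$\Delta(L)\ll LY^{\beta-1}+LY\epsilon(L/Y).$$
Use Walfisz's function $\epsilon$, or $\epsilon(x)=x^{-(1-\Theta)/2}$ when $\Theta<1$. Taking $Y=\epsilon(L)^{-c}$ with $c$ small proves (b).

### Part (c)

Assume $E(x)\ll x^\varepsilon$ for every $\varepsilon>0$. We use the standard estimate
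$$\sum_{D<d\le2D}\mu(d)d^{-i\omega}\ll D^{\Theta+\varepsilon}(1+|\omega|)^\varepsilon.\tag{16}$$
It is trivial if $\Theta=1$. Otherwise it follows from Perron's formula and the bound $1/\zeta(s)\ll(1+|\operatorname{Im}s|)^\varepsilon$ on $\operatorname{Re}s\ge\Theta+\varepsilon$, as in [T, §§14.2, 14.25].

Let $X/2\le L\le4X$. By partial summation, the terms $d>X$ in (15) contribute $O(X^{\Theta+\varepsilon})$. Split the rest into $O(\log X)$ blocks $D<d\le2D$.

For one block put $Y=X/D$. Let $g(y)=E(e^y)$ when $Y/4\le e^y\le4Y$, and let $g(y)=0$ otherwise. The block equals $G(\log L)$, where
$$G(y)=\sum_{D<d\le2D}\mu(d)\,g(y-\log d).$$
We have $\sup|g|\ll X^\varepsilon$ and $\operatorname{Var}g\ll Y^2$, and the support of $g$ has bounded length. Thus $\hat g\ll X^\varepsilon$. For $R\ge1$, Plancherel's theorem gives
$$\int_{R\le|\omega|\le2R}|\hat g(\omega)|^2d\omega\ll\int|g(y+1/R)-g(y)|^2dy\ll X^{2\varepsilon}\min(1,Y^2/R).\tag{17}$$
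By (16), $|\hat G(\omega)|\ll D^{\Theta+\varepsilon}(1+|\omega|)^\varepsilon|\hat g(\omega)|$. Summing (17) over dyadic $R$ shows that the $L^2$ norm of $G$ is $\ll D^\Theta X^{O(\varepsilon)}$. This proves the mean-square bound.

For the pointwise bound, Cauchy–Schwarz and (17) show that the average of $G$ over any interval of length $X^{-2}$ is
$$\ll\int|\hat G(\omega)|\min(1,X^2/|\omega|)\,d\omega\ll D^\Theta YX^{O(\varepsilon)}.$$
This average is also trivially $O(DX^\varepsilon)$, and
$$\min(D,\ D^{\Theta}Y)=\min(D,\ XD^{\Theta-1})\le X^{1/(2-\Theta)}.$$

Now let $X\le L\le2X$. The function $P$ is monotone, and its main term changes by $O(1)$ when $\log L$ changes by $X^{-2}$. So, up to $O(1)$, $\Delta(L)$ lies between the averages of $\Delta(e^y)$ over the two intervals of length $X^{-2}$ adjacent to $\log L$. Summing over the blocks gives $\Delta(L)\ll X^{1/(2-\Theta)+O(\varepsilon)}$. ∎

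## References

[B] A. A. Borisenko, *A necessary and sufficient condition for the existence of simple closed geodesics on regular tetrahedra in spherical space*, Sb. Math. 213 (2022). See also the survey by D. Sukhorebska, arXiv:2212.02240.

[BS] A. A. Borisenko and D. D. Sukhorebska, *Simple closed geodesics on regular tetrahedra in Lobachevsky space*, arXiv:1903.10777; Sb. Math. 211 (2020).

[G] W. M. Goldman, *Trace coordinates on Fricke spaces of some simple hyperbolic surfaces*, Handbook of Teichmüller Theory II, EMS, 2009.

[L] H.-Q. Liu, *On Euler's function*, Proc. Roy. Soc. Edinburgh Sect. A 146 (2016). See also Y. Suzuki, arXiv:1811.02556.

[MR1] G. McShane and I. Rivin, *A norm on homology of surfaces and counting simple geodesics*, Int. Math. Res. Not. (1995); arXiv:math/0005222.

[MR2] G. McShane and I. Rivin, *Simple curves on hyperbolic tori*, C. R. Acad. Sci. Paris 320 (1995); arXiv:math/0005220.

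[O] OpenAI, *The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$*, preprint, 30 September 2026.

[Ra] K. Ramachandra, *Some problems of analytic number theory*, Acta Arith. 31 (1976).

[Ri] M. S. Risager, *Counting Markov triples and simple geodesics*, arXiv:2610.36069.

[T] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford, 1986.

[TWZ] S. P. Tan, Y. L. Wong and Y. Zhang, *Generalizations of McShane's identity to hyperbolic cone-surfaces*, J. Differential Geom. 72 (2006); arXiv:math/0404226.

[W] A. Walfisz, *Weylsche Exponentialsummen in der neueren Zahlentheorie*, Berlin, 1963.

[Z] D. Zagier, *On the number of Markoff numbers below a given bound*, Math. Comp. 39 (1982).
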